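\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\jtl}{\mathrm{JT}_\lambda}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\st}{\,:\,}

\begin{document}
\title[Smith Normal Form]{The Smith Normal Form of a Principally
Specialized Jacobi-Trudi Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n$, and evaluate the Jacobi-Trudi matrix of a partition $\lambda$ at
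$(1,q,\dots,q^{n-1})$. We determine the Smith normal form of this matrix
over $\qq[q]$, a problem left open by Stanley. The multiplicities of the
cyclotomic polynomial $\Phi_d$ are read off from the diagonal hooks of
the $d$-core of $\lambda$. For $q=1$ we determine the Smith normal form
over $\zz$. Kuperberg conjectured that a Smith normal form exists over
$\zz[q,q^{-1}]$. We show that this is false for $\lambda=(6,3,1)$ and
$n=5$, but true, even over $\zz[q]$, for every rectangle with at most $n$
rows. This gives a formula for the cokernel of the Carlitz matrix that
counts plane partitions in a box.
\end{abstract}

\maketitle

\section{Introduction}

Two $t\times t$ matrices $M$ and $M'$ over a commutative ring are
\emph{equivalent} if $M'=PMQ$ with $P$ and $Q$ invertible. A \emph{Smith
normal form (SNF)} of $M$ is an equivalent matrix
$\diag(\alpha_1,\dots,\alpha_t)$ in which each $\alpha_i$ divides the
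next. Over a principal ideal domain every matrix has an SNF, unique up to
units. Over a ring such as $\zz[q]$ its existence is a strong condition.

We use the notation of \cite[Chap.~7]{ec2} for symmetric functions. Given
a partition $\lambda$ and an integer $t\geq\ell(\lambda)$, let
$\jtl=[h_{\lambda_i-i+j}]_{i,j=1}^t$ be the Jacobi-Trudi matrix, whose
determinant is the Schur function $s_\lambda$. Write $\ct(u)=j-i$ for the
content of a square $u=(i,j)$. Let $\lambda^{(j)}$ be the partition left
when the first $j$ rows and columns of $\lambda$ are deleted. The $j$th
\emph{diagonal hook} $D_j(\lambda)$ is the set of squares of $\lambda$
whose smaller coordinate is $j$. Our subject is the matrix
 $$ J=\jtl(1,q,\dots,q^{n-1}), $$
whose entries lie in $\zz[q]$.

Stanley \cite{stanley} put $q=1$, regarded $n$ as an indeterminate, and
showed that the SNF over $\qq[n]$ is given by
$\alpha_{t-j+1}=\prod_{u\in D_j(\lambda)}(n+\ct(u))$. He obtained the
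same result over $\qq(q)[y]$, where $y=q^n$, with the factors
$1-q^{\ct(u)}y$. In both rings the denominator of the hook-content
formula is a unit. When $n$ is a fixed integer this denominator cancels
part of the numerator, and one has to say which diagonal entries lose
which factors. Stanley asked for the SNF over $\qq[q]$, or over $\zz[q]$
if it exists, and remarked that this problem appears difficult
\cite[\S3]{stanley}.

Let $\Phi_d$ be the $d$th cyclotomic polynomial in $q$, and let
$\core_d\lambda$ be the $d$-core of $\lambda$, obtained by removing
border strips of size $d$ for as long as possible. Put
$\eta(\lambda)=\sum_i(i-1)\lambda_i$ and
$\varepsilon_j=\eta(\lambda^{(j-1)})-\eta(\lambda^{(j)})$. We assume that
$n\geq\ell(\lambda)$, so that $\det J\neq0$; the singular case is settled
in Remark~\ref{rem:sing}. Our main theorem says that Stanley's rule
remains correct at $\Phi_d$, provided that it is applied to the $d$-core.

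\begin{thm}\label{thm:main}
The SNF of $J$ over $\qq[q]$ is given by
 $$ \alpha_{t-j+1}=q^{\varepsilon_j}\prod_{d\geq2}\Phi_d^{\,e_j(d)},
 \qquad
 e_j(d)=\#\{u\in D_j(\core_d\lambda)\st d\mid n+\ct(u)\}. $$
\end{thm}

\begin{ex}
Let $\lambda=(7,5,5,2)$ and $n=t=4$. The $4$-core of $\lambda$ is
$(7,4,2,2)$. On its two diagonal hooks $n+\ct(u)$ runs through
$1,\dots,10$ and $2,\dots,6$, so $e_1(4)=2$ and $e_2(4)=1$. Doing the
same for the other $d$, we get
 $$ (\alpha_1,\dots,\alpha_4)=
 (1,\ 1,\ q^6\Phi_4,\ q^{15}\Phi_2\Phi_4^2\Phi_5\Phi_8). $$
\end{ex}

The SNF over $\zz$ at $q=1$ cannot in general be found by substituting
$q=1$ in Theorem~\ref{thm:main}. It is given instead by a greedy rule.
Let $\nu_p$ denote the $p$-adic valuation.

\begin{thm}\label{thm:int}
Let $p$ be a prime, and put $\mu^0=\lambda$. As long as $p$ divides
$s_{\mu^{j-1}}(1^n)$, obtain $\mu^j$ from $\mu^{j-1}$ by removing a
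border strip, of any size, chosen so that $\nu_p(s_{\mu^j}(1^n))$ is as
small as possible. Suppose that the process stops at $\mu^k$. Then in the
SNF of $\jtl(1^n)$ over $\zz$ we have
 $$ \nu_p(\alpha_{t-j+1})=\nu_p(s_{\mu^{j-1}}(1^n))-\nu_p(s_{\mu^j}(1^n))
 \qquad(1\leq j\leq k), $$
and the other diagonal entries are prime to $p$.
\end{thm}

Kuperberg \cite{kup} conjectured that $J$ always has an SNF over
$\zz[q,q^{-1}]$. The case of greatest interest is that of a rectangle
$\lambda=(b^a)$ with $n=a+c$, when $\det J$ enumerates the plane
partitions in an $a\times b\times c$ box. In this case he conjectured
also that the entries of the SNF are squarefree. Let $a_0,b_0,c_0$ be the
least nonnegative residues of $a,b,c$ modulo $d$, and define
\begin{equation}\label{eq:rd}
\begin{split}
 \pi_d&=\min(a_0,\ c_0,\ d-b_0,\ a_0+b_0+c_0-d),\\
 \tau_d&=\min(d-a_0,\ d-c_0,\ b_0,\ 2d-a_0-b_0-c_0),\\
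 r_d&=\max(0,\ \min(\pi_d,\tau_d)).
\end{split}
\end{equation}

\begin{thm}\label{thm:zq}
\emph{(a)} If $\lambda=(6,3,1)$ and $n=5$, then $J$ has no SNF over
$\zz[q,q^{-1}]$, for any $t$.

\emph{(b)} Let $\lambda=(b^a)$ and $n=a+c$, where $a,b\geq1$ and
$c\geq0$. Then for every $t\geq a$ the matrix $J$ has an SNF over
$\zz[q]$, namely
 $$ \alpha_{t-j+1}=q^{\varepsilon_j}\prod_{d\st r_d\geq j}\Phi_d. $$
\end{thm}

Up to equivalence and the addition of identity blocks, $\jtl(1^n)$ is the
same as the dual Jacobi-Trudi matrix, and as the Kasteleyn-Percus matrix
of the corresponding lozenge tiling problem \cite{kup}. Since $\Phi_d(1)$
equals $p$ if $d$ is a power of the prime $p$ and equals $1$ for all other
$d\geq2$, part~(b) has the following consequence.

\begin{cor}\label{cor:carlitz}
The Carlitz matrix $\left[\binom{a+c}{a-i+j}\right]_{i,j=1}^b$, and hence
the Kasteleyn-Percus matrix of the $a,b,c$ hexagon, has cokernel
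$\bigoplus_{j\geq1}\zz/N_j\zz$. Here $N_j$ is the product of one factor
$p$ for each prime power $d=p^i$ with $r_d\geq j$.
\end{cor}

For instance, if $a=b=c=3$ then $r_2=r_5=r_8=1$, $r_7=2$, $r_6=3$, and
the other $r_d$ vanish. The cokernel is $\zz/140\zz\oplus\zz/7\zz$.

The determination of this group is the first part of Problem~5 in Propp's
list \cite{propp}. Chen, Guo, Jin and Liu \cite{cgjl} related it to
monomial complete intersections and treated some small cases. The rank of
the Carlitz matrix modulo $p$ follows from Han's theorem on syzygy gaps
(see \cite{monsky}), and the numbers $r_d$ correspond to the taxicab
distances in that theorem. Corollary~\ref{cor:carlitz} supplies the
exponents as well as the ranks. Gao, Xie and Yang \cite{gxy} extended
Stanley's theorems to all Giambelli-type matrices, still with $n$ or $y$
an indeterminate. Our Lemma~\ref{lem:minors} is a variant of their use of
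the minors of the Giambelli matrix. We do not classify all pairs
$(\lambda,n)$ for which an SNF over $\zz[q]$ exists. Nor do we consider
Kuperberg's conjectures for symmetry classes of plane partitions.

\section{Proof of the main theorem}

Put $R=\zz[q]$ and $x_+=\max(x,0)$. Let $I_k(M)$ be the ideal generated
by the $k\times k$ minors of $M$, taken to be the unit ideal if $k\leq0$.
Equivalent matrices have the same ideals $I_k$, and if $M$ has an SNF
then $I_k(M)=(\alpha_1\cdots\alpha_k)$. Increasing $t$ by one replaces
$J$ by a matrix equivalent to $J\oplus(1)$. Hence $I_{t-j}(J)$ does not
depend on $t$, and we may compute it with $t=n$.

The map $\mu\mapsto\beta(\mu)=\{\mu_i+n-i\st1\leq i\leq n\}$ is a
bijection from partitions of length at most $n$ to $n$-sets of
nonnegative integers. We need two standard facts \cite[\S I.1]{mac}.
First, the $j$th smallest nonnegative integer not in $\beta(\mu)$ is
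$n-1+j-\mu'_j$. Second, removing a border strip of size $k$ amounts to
replacing some $x\in\beta(\mu)$ by a nonnegative integer
$x-k\notin\beta(\mu)$. Set
 $$ S=\beta(\lambda),\qquad T=\beta(\emptyset)=\{0,1,\dots,n-1\}. $$

For $x\geq0$ let $\rho(x)\in R^n$ be the vector $(h_{x-n+1},\dots,h_x)$
evaluated at $(1,q,\dots,q^{n-1})$. The rows of $J$ are the $\rho(x)$
with $x\in S$, and the $\rho(x)$ with $x\in T$ form a basis of $R^n$. For
$U=\beta(\mu)$ write $\Delta(U)=s_\mu(1,q,\dots,q^{n-1})$, which is
$\pm\det(\rho(x))_{x\in U}$. Once $d$ is fixed, let $n_s(U)$ be the
number of elements of $U$ in the residue class $s$ modulo $d$. By the
bialternant formula, $\Delta(U)$ is the Vandermonde determinant of the
$q^x$, $x\in U$, divided by that of the $q^x$, $x\in T$. Therefore
\begin{equation}\label{eq:delta}
 \Delta(U)=q^{\eta(\mu)}\prod_{d\geq2}\Phi_d^{\,w_d(U)},\qquad
 w_d(U)=\sum_{s\bmod d}\left[\binom{n_s(U)}2-\binom{n_s(T)}2\right].
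\end{equation}
We have $w_d(U)=0$ if and only if $U$ is \emph{balanced} modulo $d$,
meaning that any two of the $n_s(U)$ differ by at most one.

\begin{lem}\label{lem:minors}
The ideal $I_{t-j}(J)$ of $R$ is generated by the $\Delta(U)$ with
$|S\setminus U|\leq j$.
\end{lem}

\begin{proof}
Take $t=n$; we may assume that $j<n$. If $U$ contains $n-j$ elements of
$S$, then Laplace expansion along the corresponding rows puts $\Delta(U)$
in $I_{n-j}(J)$. Conversely, write the rows of $J$ in the basis
$\{\rho(y)\st y\in T\}$, which gives an equivalent matrix. Consider its
minor of order $n-j$ that uses the rows $Z\subseteq S$ and omits the
columns $Y\subseteq T$. Up to sign this is the determinant of the vectors
$\rho(x)$, $x\in Z$, together with $\rho(y)$, $y\in Y$. So it is $0$ or
$\pm\Delta(Z\cup Y)$.
\end{proof}

Fix $d$. Let $A_1\geq A_2\geq\cdots$ list the numbers $n_s(S)-i$ with
$i\geq1$, and let $B_1\leq B_2\leq\cdots$ list the numbers $n_s(S)+i$
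with $i\geq0$. In both lists $s$ runs over all classes modulo $d$, and
repetitions are kept. As $U=\beta(\mu)$ ranges over the sets with
$|S\setminus U|\leq j$, we make two claims.

\begin{enumerate}
\item[C1.] The least value of $\eta(\mu)$ is $\eta(\lambda^{(j)})$.
\item[C2.] The least value of $w_d(U)$ is
 $w_d(S)-\sum_{i=1}^j(A_i-B_i)_+$.
\end{enumerate}

\emph{Proof of C1.} If $i+j\leq n$, then at least $i$ of the $i+j$
largest elements of $S$ lie in $U$. This gives
$\mu_i\geq\lambda_{i+j}-j$. Hence $\mu\supseteq\lambda^{(j)}$ and
$\eta(\mu)\geq\eta(\lambda^{(j)})$. On the other hand, deleting the first
row and column of a nonempty partition is the same as removing its rim,
which is a border strip. Thus $|S\setminus\beta(\lambda^{(j)})|\leq j$.

\emph{Proof of C2.} Put $k=\sum_s(n_s(S)-n_s(U))_+$, so $k\leq j$. We
pass from the counts $n_s(S)$ to the counts $n_s(U)$ by $k$ unit
decreases and $k$ unit increases, which take place in different classes.
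Since $\binom{i+1}2-\binom i2=i$, we get
 $$ w_d(S)-w_d(U)\leq\sum_{i=1}^k(A_i-B_i)\leq\sum_{i=1}^j(A_i-B_i)_+. $$
For the converse, let $k$ be the number of $i\leq j$ with $A_i>B_i$.
These indices are $1,\dots,k$. A class $s$ contributes only numbers less
than $n_s(S)$ to the first list, and only numbers at least $n_s(S)$ to
the second. So no class contributes to both $A_1,\dots,A_k$ and
$B_1,\dots,B_k$. Moreover $A_1,\dots,A_k$ are positive. For each
$i\leq k$, delete an element of $S$ from the class that contributes
$A_i$, and insert a new element in the class that contributes $B_i$. The
resulting set $U$ attains the bound.

\medskip
\emph{Proof of Theorem~\ref{thm:main}.} Let $G_j$ be the monic greatest
common divisor of the minors of $J$ of order $t-j$. By
Lemma~\ref{lem:minors} and \eqref{eq:delta}, the exponents of $q$ and
$\Phi_d$ in $G_j$ are the minima in (C1) and (C2), and $G_j$ has no other
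irreducible factors. Since $\alpha_{t-j+1}=G_{j-1}/G_j$, it remains to
prove that
\begin{equation}\label{eq:ej}
 e_j(d)=(A_j-B_j)_+.
\end{equation}
Both sides vanish if $j>n$, so assume that $j\leq n$. Let
$\mu=\core_d\lambda$. Then $\beta(\mu)=\{s+di\st0\leq s<d,\ 0\leq
i<n_s(S)\}$. Let $x=\mu_j+n-j$ be the $j$th largest element of this set,
and let $y=n-1+j-\mu'_j$ be the $j$th smallest nonnegative integer
outside it. Then $A_j=\lfloor x/d\rfloor$ and $B_j=\lfloor y/d\rfloor$.
If $D_j(\mu)$ is empty then $x<n\leq y$, and both sides of \eqref{eq:ej}
vanish. Otherwise $n+\ct(u)$ runs through $y+1,\dots,x$ as $u$ runs
through $D_j(\mu)$, and exactly $A_j-B_j$ of these numbers are multiples
of $d$. \qed

\begin{rem}\label{rem:sing}
Suppose that $n<\ell(\lambda)$, and let $z$ be the number of squares of
$\lambda$ of content $-n$. Now let $S$ be the set of nonnegative numbers
among the $\lambda_i+n-i$, $i\geq1$, so that $|S|=n+z$. Then
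 $$ \alpha_{t-j+1}=0\quad(j\leq z),\qquad
 \alpha_{t-j+1}=q^{\varepsilon_j}\prod_{d\geq2}\Phi_d^{(A_j-B_{j-z})_+}
 \quad(j>z). $$
To see this, run the proof of Lemma~\ref{lem:minors} with the $t$-sets
$\{\mu_i+t-i\}$ and discard the $\mu$ of length greater than $n$, whose
Schur functions vanish. The lemma follows as stated, with $U$ an $n$-set
and with the present $S$. There is no such $U$ if $j<z$. If $j\geq z$
then $\ell(\lambda^{(j)})\leq n$, and (C1) holds with the same proof. In
(C2) there are now $k$ decreases and $k-z$ increases, where
$z\leq k\leq j$. So the least value of $w_d(U)$ is a quantity independent
of $j$ minus $\sum_{i=z+1}^j(A_i-B_{i-z})_+$.
\end{rem}

\section{The specialization $q=1$}

The proof of Theorem~\ref{thm:int} is a form of Gaussian elimination with
complete pivoting, in the spirit of Bhargava's $p$-orderings \cite{bha}.

\medskip
\emph{Proof of Theorem~\ref{thm:int}.} Set $q=1$ and $t=n$, and work over
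the localization $\zz_{(p)}$. Let $\Lambda(U)$ be the span of the
$\rho(x)$, $x\in U$, and put $C(U)=\zz_{(p)}^n/\Lambda(U)$. This group
has order $p^{\nu_p(\Delta(U))}$. Suppose that $C(S)$ has exponent
$p^e>1$. For $y\notin S$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
 \rho(y)=\sum_{x\in S}\gamma_{xy}\rho(x),\qquad
 \gamma_{xy}=\pm\frac{\Delta(S\setminus\{x\}\cup\{y\})}{\Delta(S)}.
\end{equation}
Since $p^e\rho(y)\in\Lambda(S)$, we always have
$\nu_p(\gamma_{xy})\geq-e$.

We check that equality holds for some pair with $x>y$. The $\rho(y)$ with
$y\in T\setminus S$ generate $C(S)$, so one of them has order $p^e$. For
this $y$, expand \eqref{eq:cramer} in the basis indexed by $T$. We find
that each $\gamma_{xy}$ with $x\in S\cap T$ is an integer combination of
the $\gamma_{x'y}$ with $x'\in S\setminus T$. Hence
$\nu_p(\gamma_{xy})=-e$ for some $x\geq n>y$.

It follows that $U=\beta(\mu^1)$ has the form
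$S\setminus\{x\}\cup\{y\}$ with $\nu_p(\gamma_{xy})=-e$. Solving
\eqref{eq:cramer} for $\rho(x)$ shows that $\rho(x)\in\Lambda(U)$. Thus
$C(U)$ is the quotient of $C(S)$ by the subgroup generated by $\rho(y)$,
an element of order $p^e$. In a finite abelian $p$-group, an element of
maximal order generates a direct summand. So
$C(S)\cong\zz/p^e\zz\oplus C(U)$, and the theorem follows by induction.
\qed

\medskip
\emph{Proof of Theorem~\ref{thm:zq}(a).} It suffices to show that
$I_{t-1}(J)$ does not generate a principal ideal of $\zz[q,q^{-1}]$. We
may take $t=3$. Then
 $$ \jtl=\begin{bmatrix}h_6&h_7&h_8\\h_2&h_3&h_4\\0&1&h_1\end{bmatrix},
 \qquad
 \jtl(1^5)=\begin{bmatrix}210&330&495\\15&35&70\\0&1&5\end{bmatrix}. $$
Two of the $2\times2$ minors of $J$ are
 $$ h_2(1,\dots,q^4)=\Phi_3\Phi_5\Phi_6,\qquad
    h_6(1,\dots,q^4)=\Phi_5\Phi_7\Phi_8\Phi_9\Phi_{10}. $$
A generator $\gamma$ of the ideal would divide both, so it would divide
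$\Phi_5$, and $\gamma(1)$ would divide $5$. But $\jtl(1^5)$ has rank one
modulo $3$, so $3$ would divide $\gamma(1)$. \qed

\medskip
In this example the SNF over $\zz$ is $(1,15,315)$, while setting $q=1$
in Theorem~\ref{thm:main} gives $(1,5,945)$.

\section{Rectangular shapes}

We now prove Theorem~\ref{thm:zq}(b). Intervals $[x,y)$ will be intervals
of integers. For $\lambda=(b^a)$ and $n=a+c$ we have
 $$ S=[0,c)\cup[b+c,\,a+b+c). $$
Fix $d$ and put $\kappa=\lfloor a/d\rfloor+\lfloor c/d\rfloor$. After a
shift by $c$, the function $s\mapsto n_s(S)$ on the circle $\zz/d\zz$ is
$\kappa$ plus the indicator functions of the two arcs $[d-c_0,d)$ and
$[b_0,a_0+b_0)$. These arcs are disjoint if $a_0+b_0+c_0\leq d$, and they
cover the circle if $a_0+b_0+c_0\geq2d$. Otherwise their intersection and
the complement of their union are the arcs
 $$ [b_0,a_0+b_0)\cap[d-c_0,d)\qquad\text{and}\qquad
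    [a_0+b_0,b_0+d)\cap[d,2d-c_0), $$
of lengths $\pi_d$ and $\tau_d$. Thus $S$ is balanced modulo $d$ if
$r_d=0$. If $r_d>0$, then $n_s(S)$ equals $\kappa+2$ on an arc of length
$\pi_d$, equals $\kappa$ on an arc of length $\tau_d$, and equals
$\kappa+1$ elsewhere. By \eqref{eq:ej}, $e_j(d)$ is $1$ for $j\leq r_d$
and $0$ for $j>r_d$. So the polynomials $\alpha_i$ in
Theorem~\ref{thm:zq}(b) form the SNF over $\qq[q]$, and
 $$ G_j=q^{\eta(\lambda^{(j)})}\prod_d\Phi_d^{(r_d-j)_+}. $$

The passage from $\qq[q]$ to $R=\zz[q]$ rests on two further claims. The
first gives an SNF locally, and the second removes the obstruction to a
global one.

\begin{enumerate}
\item[C3.] For $0\leq j\leq t$, the ideal $I_{t-j}(J)$ of $R$ is
 generated by $G_j$.
\item[C4.] Let $r\geq1$, $g_r=\prod_{d\st r_d=r}\Phi_d$ and
 $\cO=R/(g_r)$. The kernel $K$ of $J$ acting on $\cO^t$ is a direct
 summand of rank $r$, and $\bigwedge^rK$ is a free $\cO$-module.
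\end{enumerate}

Call the integers $0$ and $b+c$ \emph{rises}, and the integers $c$ and
$a+b+c$ \emph{falls}. Then $n_s(S)-n_{s-1}(S)$ is the number of rises in
the class $s$ minus the number of falls in it. Suppose that $d$ is a
multiple of some $d_0$ with $r_{d_0}>0$. By \eqref{eq:rd}, $d_0$ divides
none of $a$, $b$, $c$, $a+b+c$. So no rise is congruent to a fall modulo
$d$. Define a \emph{$d$-ridge} to be a minimal interval $[x,y)$ such that
$x$ is congruent to a rise and $y$ to a fall modulo $d$. Define a
\emph{$d$-trough} in the same way, with rises and falls interchanged.
These intervals have length less than $d$.

Either the rises and falls alternate around $\zz/d\zz$, and then $r_d=0$,
or they do not, and then $r_d>0$. In both cases $n_s(S)$ takes its
maximum value on every $d$-ridge and its minimum value on every
$d$-trough. In the second case ridges have length $\pi_d$ and troughs
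have length $\tau_d$. Finally, it is clear from the definition that
\begin{equation}\label{eq:nest}
 \text{if $d\mid d'$, then every $d'$-ridge contains a $d$-ridge,}
\end{equation}
and likewise for troughs.

\begin{lem}\label{lem:simul}
Let $p$ be a prime, and suppose that $j=r_{d_0}>0$. There is an $n$-set
$U$ with $|S\setminus U|=j$ such that $w_d(U)=(r_d-j)_+$ whenever $d$
divides $d_0$ or has the form $d_0p^i$.
\end{lem}

\begin{proof}
Put $d_i=d_0p^i$ and choose $k$ with $d_k>a+b+c$. By \eqref{eq:nest}
there are $d_i$-ridges $P_i$ and $d_i$-troughs $Q_i$ with
 $$ P_0\subseteq\cdots\subseteq P_k\subseteq[b+c,a+b+c),\qquad
    Q_0\subseteq\cdots\subseteq Q_k\subseteq[c,b+c). $$
The shorter of $P_0$ and $Q_0$ has length $j$. Form $U$ from $S$ by
deleting the first $j$ elements of $P_0$ and inserting the first $j$
elements of $Q_0$.

Modulo $d_i$, for $i\leq k$, this lowers $j$ different maximal counts by
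one and raises $j$ different minimal counts by one. If $r_{d_i}>0$, then
$w_{d_i}$ drops from $r_{d_i}$ to $r_{d_i}-j$. If $r_{d_i}=0$, then the
set stays balanced. For $i>k$ the set $U\subseteq[0,a+b+c)$ is also
balanced modulo $d_i$.

Modulo $d_0$, either the whole ridge has been lowered or the whole trough
has been raised. So $n_s(U)$ is a constant plus the indicator function of
an arc. In other words, $U$ has the same residues modulo $d_0$ as some
interval of length $n$. Hence $U$ is balanced modulo every divisor of
$d_0$. To finish, note that $w_d(U)\geq(r_d-j)_+$ by (C2), so equality
holds whenever $U$ is balanced modulo $d$.
\end{proof}

\emph{Proof of C3.} The monic polynomial $G_j$ divides every element of
$I_{t-j}(J)$ in $R$. We must show that $G_j^{-1}I_{t-j}(J)$ lies in no
maximal ideal $\fm$ of $R$. If $q\in\fm$, then no $\Phi_d$ lies in $\fm$,
so $\Delta(\beta(\lambda^{(j)}))/G_j\notin\fm$.

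Otherwise $R/\fm$ is a finite field of some characteristic $p$, in which
$q$ has some order $m$ prime to $p$. Then $\Phi_d\in\fm$ if and only if
$d=mp^i$ for some $i\geq0$. Let $\nu$ be the $\fm$-adic order, a discrete
valuation since $R_\fm$ is a regular local ring. Let $F(j)$ be the least
value of $\nu$ on $I_{t-j}(J)$. The function $F$ is convex, because $J$
has an SNF over the valuation ring of $\nu$. Also
 $$ F(j)\geq\nu(G_j)=\sum_{i\geq0}\nu(\Phi_{mp^i})\,(r_{mp^i}-j)_+. $$
Equality holds at $j=0$ and $j=t$. By Lemmas~\ref{lem:minors}
and~\ref{lem:simul}, it also holds at each positive $j$ of the form
$r_{mp^i}$. Between consecutive such points the right-hand side is linear
in $j$, so convexity forces equality for all $j$. This proves (C3).

\medskip
For (C4) we need a criterion for an invertible module to be free. Its
proof uses cyclotomic units in the same way as Swan's proof \cite{swan}
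that the modules now named after him are free for cyclic groups. Let
$\zeta_d$ be a primitive $d$th root of unity, and let the subscript $(p)$
denote tensoring with $\zz_{(p)}$.

\begin{lem}\label{lem:swan}
Let $\cD$ be a finite set of positive integers, let
$\cO=R/(\prod_{d\in\cD}\Phi_d)$, and let $L$ be an invertible
$\cO$-module, viewed inside
$L\otimes\qq=\bigoplus_{d\in\cD}L\otimes_\cO\qq(\zeta_d)$. Suppose that
$\omega_d$ generates $L\otimes_\cO\zz[\zeta_d]$ for each $d\in\cD$.
Suppose also that for each prime $p$ there are
$\gamma_{d,p}\in\zz_{(p)}^\times$ such that $(\gamma_{d,p}\omega_d)_d$
generates $L_{(p)}$. Then $L$ is free.
\end{lem}

\begin{proof}
Let $N$ be the least common multiple of $\cD$, and let
$\cO'=\prod_d\zz[\zeta_d]\supseteq\cO$. The idempotents of
$\qq[q]/(q^N-1)$ have coefficients in $\frac1N\zz$, so
$N\cO'\subseteq\cO$. Since $\cO'$ is integral over $\cO$, an element of
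$\cO_{(p)}$ that is a unit of $\cO'_{(p)}$ is a unit of $\cO_{(p)}$.

By the Chinese remainder theorem and downward recursion on the divisors
$m$ of $N$, we can choose positive integers $k_m$ prime to $N$ such that
 $$ \gamma_d:=\prod_{m\st d\mid m\mid N}k_m\equiv\gamma_{d,p}
 \pmod{N\zz_{(p)}} $$
for all $d\in\cD$ and all primes $p\mid N$. For such $p$ the element
$(\gamma_d/\gamma_{d,p})_d$ lies in $1+N\cO'_{(p)}$ and is a unit of
$\cO_{(p)}$. Hence $(\gamma_d\omega_d)_d$ generates $L_{(p)}$. Put
 $$ \theta=\prod_{m\mid N}\left(1+q^m+q^{2m}+\cdots+q^{(k_m-1)m}\right)
 \in\cO. $$
At $q=\zeta_d$ the factor indexed by $m$ equals $k_m$ if $d\mid m$, and
is a cyclotomic unit otherwise. So $\theta(\zeta_d)=\gamma_du_d$ with
$u_d\in\zz[\zeta_d]^\times$, and $\theta$ is a unit of $\cO_{(p)}$ for
$p\mid N$. Therefore
 $$ \omega=\theta^{-1}(\gamma_d\omega_d)_d=(u_d^{-1}\omega_d)_d $$
generates $L_{(p)}$ for $p\mid N$. It also generates $L_{(p)}$ for
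$p\nmid N$, since then $\cO_{(p)}=\cO'_{(p)}$. Hence $L=\cO\omega$.
\end{proof}

\emph{Proof of C4.} We may take $t=a$ and assume that
$\cD=\{d\st r_d=r\}$ is nonempty. By (C3), $J$ has the SNF
$(\alpha_1,\dots,\alpha_t)$ over each local ring $R_\fm$: some entry
generates $I_1$, and we can pivot on it and continue. In $\cO$ the last
$r$ of the $\alpha_i$ vanish and the others are not zero divisors. So $K$
is a direct summand of $\cO^a$ of rank $r$, and $L=\bigwedge^rK$ is
invertible.

Let $E(x)=\prod_{i=0}^{n-1}(1-q^ix)$, so that $1/E$ is the generating
function of the specialized $h_k$. Identify $(v_1,\dots,v_a)\in\cO^a$
with $v=\sum_jv_jx^{a-j}$. The entries of $Jv$ are the coefficients of
$x^{a+b-1},\dots,x^b$ in $v/E$. Thus $K$ is the module of pairs of
polynomials $(v,w)$ over $\cO$ with
\begin{equation}\label{eq:pade}
 v\equiv wE\pmod{x^{a+b}},\qquad\deg v<a,\qquad\deg w<b.
\end{equation}
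The projection to $w$ embeds $K$ as a direct summand of $\cO^b$. Indeed,
a left inverse is the map $w\mapsto wE\bmod x^a$ followed by a retraction
of $\cO^a$ onto $K$. So the dual $L^*$ is generated by the Pl\"ucker
coordinates formed from the coefficients of $v$, and it is also generated
by those formed from the coefficients of $w$.

Let $d\in\cD$, and set $q=\zeta_d$. The module
$K\otimes\zz[\zeta_d]$ is a summand of $\zz[\zeta_d]^a$ of rank $r$ lying
in the kernel of $J(\zeta_d)$. That kernel has rank $r$, so the two
coincide. We construct $r$ of its elements, imitating the Frobenius
powers of syzygies that occur in Han's theorem \cite{monsky}. Put
$a_1=\lfloor a/d\rfloor$, $b_1=\lfloor b/d\rfloor$,
$c_1=\lfloor c/d\rfloor$ and $N=a_1+c_1+1$. The conditions
 $$ V(z)\equiv W(z)(1-z)^N\pmod{z^{a_1+b_1+1}},\qquad
 \deg V\leq a_1,\qquad\deg W\leq b_1 $$
have more unknowns than equations. Choose a nonzero solution in $\zz[z]$
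whose coefficients have no common factor. Each of $V$ and $W$ is a
$\zz$-linear function of the other, so both are primitive polynomials.

Note that $\pi_d-\tau_d=a_0+c_0-d$. Say that $d$ has \emph{type $\tau$}
if $\tau_d=r$ and \emph{type $\pi$} if $\pi_d=r$. It has at least one of
the two types. Put $i_0=(a_0+b_0-d)_+$ and let $i_0\leq i<i_0+r$.

If $d$ has type $\tau$, then $E=(1-x^d)^NH$ for a polynomial $H$ of
degree $a_0+c_0-d$. We take
 $$ (v,w)=\left(x^iH(x)V(x^d),\ x^iW(x^d)\right). $$
The degree bounds in \eqref{eq:pade} hold because
$i_0+\tau_d=\min(b_0,\,d-c_0)$. If $d$ has type $\pi$, then
$EH=(1-x^d)^N$ for a polynomial $H$ of degree $d-a_0-c_0$. We take
 $$ (v,w)=\left(x^iV(x^d),\ x^iH(x)W(x^d)\right). $$
The degree bounds hold because $i_0+\pi_d=\min(a_0,\,a_0+b_0+c_0-d)$. In
both cases the congruence in \eqref{eq:pade} holds, since
$i_0+d(a_1+b_1+1)\geq a+b$. If $d$ has both types, then $H=1$ and the two
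constructions agree.

Let $\omega_d$ be the exterior product of these $r$ pairs. In type $\tau$
its Pl\"ucker coordinates in $w$ are rational integers. They have no
common factor, because the polynomials $x^iW(x^d)$ are linearly
independent modulo every prime. In type $\pi$ the same is true of the
coordinates in $v$. In particular $\omega_d$ generates
$L\otimes\zz[\zeta_d]$.

Now fix a prime $p$. For $m$ prime to $p$ put
$\cD_m=\cD\cap\{m,mp,mp^2,\dots\}$. The ring $\cO_{(p)}$ is the product
of the rings $\cO_m=\zz_{(p)}[q]/(\prod_{d\in\cD_m}\Phi_d)$, and every
maximal ideal of $\cO_m$ contains $p$ and all the $\Phi_d$ with
$d\in\cD_m$. If $d\mid d'$ in $\cD$, then \eqref{eq:nest} gives
$r\leq\pi_d\leq\pi_{d'}$ and $r\leq\tau_d\leq\tau_{d'}$. So all the
members of a nonempty $\cD_m$ have a type in common, namely a type of its
largest member.

Among the Pl\"ucker coordinates belonging to that type, choose one, say
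$\psi$, that generates $L^*$ at some maximal ideal of $\cO_m$. For each
$d\in\cD_m$ the integer $\psi(\omega_d)$ is a unit at that maximal ideal,
so it is prime to $p$. It follows that $\psi$ generates $L^*$ at every
maximal ideal of $\cO_m$. Thus $\psi:L\otimes\cO_m\to\cO_m$ is an
isomorphism, and the preimage of $1$ is
$(\omega_d/\psi(\omega_d))_{d\in\cD_m}$. We have verified the hypotheses
of Lemma~\ref{lem:swan}, and (C4) follows.

\medskip
It remains to diagonalize $J$. Call a vector \emph{unimodular} if its
entries generate the unit ideal. We use two known results.

\begin{enumerate}
\item[(i)] Finitely generated projective $\zz[q]$-modules are free
(Seshadri \cite{ses}). Hence every unimodular vector over $R$ is the
first column of an invertible matrix.
\item[(ii)] Over any quotient of $\zz[q]/(q^N-1)$, the group generated by
the elementary $k\times k$ matrices acts transitively on unimodular
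vectors of length $k\geq2$. For $k=2$ this is a theorem of Guyot
\cite[Theorem~A and Lemma~1]{guyot}, extending work of Dennis, Magurn and
Vaserstein. For $k\geq3$ it holds because these rings have stable rank at
most $2$.
\end{enumerate}

\emph{Proof of Theorem~\ref{thm:zq}(b).} We show by induction on $k$ that
$J$ is equivalent over $R$ to a matrix
 $$ \diag(\alpha_1,\dots,\alpha_{k-1})\oplus\alpha_kM, $$
with $M$ a square matrix over $R$. For $k=1$ this follows from (C3).
Whenever $J$ has such a form, (C3) gives
$I_i(M)=(\alpha_k\cdots\alpha_{k+i-1}/\alpha_k^i)$. For $k=t$ this says
that $M$ is a unit, which is the theorem. So suppose that $M$ has order
$r+1$, where $r=t-k\geq1$. Then $I_1(M)=R$ and $I_2(M)=(f)$, where
$f=\alpha_{k+1}/\alpha_k=q^\varepsilon g_r$ for some $\varepsilon\geq0$.

Over $R/(f)=R/(q^\varepsilon)\times\cO$ the image of $M$ is a direct
summand of rank one. It is free over the first factor, which is zero or a
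nilpotent extension of $\zz$. Over $\cO$ the elements
$\alpha_1,\dots,\alpha_k$ are not zero divisors, so $\ker M\cong K$. Then
$\cO^{r+1}\cong K\oplus\operatorname{im}M$. Hence $\operatorname{im}M$ is
the inverse of $\bigwedge^rK$, and it is free by (C4). We can therefore
choose $y\in R^{r+1}$ such that $My$ is unimodular modulo $f$.

Let $\delta$ be the product of the distinct monic irreducible factors of
$\det M$. We use the usual general position argument to make $My$
unimodular modulo $\delta$. Let $\Sigma$ be the set of maximal ideals
that contain $\delta$ but not $f$. Modulo each of them $M$ has rank at
least two. Each of them contains a minimal prime $\fp$ of $(\delta)$ with
$f\notin\fp$. The ring $R/\fp$ is $\zz$ or $\zz[\zeta_d]$, so a nonzero
element of it lies in only finitely many maximal ideals. For each such
$\fp$ choose $\fm_\fp\in\Sigma$ containing $\fp$.

By the Chinese remainder theorem, we may change $y$ by a multiple of $f$
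so that $My$ is nonzero modulo each $\fm_\fp$. Then the set $\Sigma_1$ of
members of $\Sigma$ modulo which $My$ vanishes is finite. Choose $y'$
such that $My'$ is nonzero modulo each member of $\Sigma_1$, and is
linearly independent of $My$ modulo each $\fm_\fp$. The set
$\Sigma_2\supseteq\Sigma_1$ of members of $\Sigma$ modulo which $My$ and
$My'$ are dependent is again finite. Choose $\phi\in(f)$ congruent to $1$
modulo the members of $\Sigma_1$ and to $0$ modulo the members of
$\Sigma_2\setminus\Sigma_1$. After replacing $y$ by $y+\phi y'$, the
vector $My$ is unimodular modulo $\delta$.

In particular $y$ is unimodular modulo $\delta$. Since $\delta$ divides
$q(q^N-1)$ for some $N$, the ring $R/(\delta)$ is a product of at most
two rings to which (ii) applies. Elementary matrices lift to $R$, so we
may change $y$ by a multiple of $\delta$ to make it unimodular over $R$.
Now $My$ is also unimodular over $R$, because $M$ is invertible modulo
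every maximal ideal not containing $\delta$. By (i) there are bases of
$R^{r+1}$ beginning with $y$ and with $My$. Using them and then clearing
the first row, we see that $M$ is equivalent to a matrix $(1)\oplus M'$.
Since $I_1(M')=I_2(M)=(f)$, the matrix $\alpha_kM'$ is divisible by
$\alpha_{k+1}$. This completes the induction. \qed

\begin{thebibliography}{99}

\bibitem{bha} M. Bhargava, $P$-orderings and polynomial functions on
arbitrary subsets of Dedekind rings, \emph{J. Reine Angew. Math.}
\textbf{490} (1997), 101--127.

\bibitem{cgjl} C. Chen, A. Guo, X. Jin and G. Liu, Trivariate monomial
complete intersections and plane partitions, \emph{J. Commut. Algebra}
\textbf{3} (2011); arXiv:1008.1426.

\bibitem{gxy} A. L. L. Gao, M. H. Y. Xie and A. L. B. Yang, The Smith
normal form of a specialized Giambelli-type matrix, \emph{Adv. in Appl.
Math.} \textbf{92} (2018); arXiv:1703.01572.

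\bibitem{guyot} L. Guyot, On quotients of generalized Euclidean group
rings, \emph{Comm. Algebra} \textbf{46} (2018); arXiv:1604.08639.

\bibitem{kup} G. Kuperberg, Kasteleyn cokernels, \emph{Electron. J.
Combin.} \textbf{9} (2002), \#R29.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second ed., Oxford University Press, 1995.

\bibitem{monsky} P. Monsky, Mason's theorem and syzygy gaps, \emph{J.
Algebra} \textbf{303} (2006), 373--381.

\bibitem{propp} J. Propp, Enumeration of matchings: problems and
progress, in \emph{New Perspectives in Algebraic Combinatorics}, MSRI
Publ. \textbf{38}, Cambridge University Press, 1999, pp.~255--291.

\bibitem{ses} C. S. Seshadri, Triviality of vector bundles over the
affine space $K^2$, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{44}
(1958), 456--458.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol.~2,
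Cambridge University Press, 1999.

\bibitem{stanley} R. P. Stanley, The Smith normal form of a specialized
Jacobi-Trudi matrix, \emph{European J. Combin.} \textbf{62} (2017);
arXiv:1508.04746.

\bibitem{swan} R. G. Swan, Periodic resolutions for finite groups,
\emph{Ann. of Math.} \textbf{72} (1960), 267--291.

\end{thebibliography}
\end{document}
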